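\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\NNNLO}{N$^3$LO}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}
\begin{titlepage}
\vspace*{\fill}
\begin{center}
{\Large Cut-off-free b-tagging with standard anti-$k_T$ jets\\[2mm]
in $t\bar t$-production beyond NNLO}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{quotation}
Fiducial top-quark pair cross-sections with standard anti-$k_T$ b-jets and
massless b-quarks diverge at NNLO QCD. We keep the jets and their flavour
content and replace the yes/no b-tag by a signed, parameter-free weight.
A weight built from net bottom, charm and strangeness is IR-safe to all
orders. Weights that use only heavy flavours are free of IR poles through
\NNNLO{}, because the ${\cal O}(\alpha_s^3)$ charge asymmetry of soft quark
pairs cancels in the single-inclusive spectrum. We derive this cancellation in
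full colour, with massive emitters and incoming partons, and we bound the
remaining NNLO quark-mass effect analytically.
\end{quotation}
\vfill
\end{titlepage}

\section{Introduction}

Comparing theory and data for the top-quark decay products avoids an
extrapolation to stable top-quarks, but it requires a definition of b-jets.
The NNLO QCD predictions of refs.~\cite{Poncelet,CMPtop} use the anti-$k_T$
algorithm \cite{antikt} and tag each jet that carries net bottom number. A soft
$b\bar b$ pair can change this tag, so the cross-section diverges \cite{BSZ}
and needs a technical cut-off. A numerical comparison with the flavoured
anti-$k_T$ algorithm \cite{CMP} indicates that the effect is small at NNLO
\cite{Poncelet}.

One remedy is to change the clustering or the way flavour is assigned to jets
\cite{CMP,SDF,GHS,IFN}, see ref.~\cite{Comparison} for a comparison. These
algorithms introduce new parameters. The most thoroughly tested of them has
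passed numerical IR-safety tests through ${\cal O}(\alpha_s^6)$ \cite{IFN}.
The other remedy keeps the standard jets and the plain count of their
constituents. The soft logarithm is then subtracted \cite{Larkoski} or replaced
by the leading-power quark-mass dependence \cite{Generet}. Both methods have
been worked out at NNLO.

Soft pairs also drop out at NNLO from observables that are linear in a charge,
since the tree-level soft factor is symmetric in the quark and the anti-quark.
This is used for forward-backward asymmetries \cite{CS} and charge correlators
\cite{RS,CP}; see ref.~\cite{LM} for the flux of massive flavours. The argument
has two limits. It fails for a product of two charges \cite{QQC}, which is what
a double b-tag calls for. It also fails at the next order, where the soft factor
has a charge-asymmetric part proportional to $d^{ABC}$ \cite{CC,gqq}.

This paper addresses both limits. We construct double tags for the unmodified
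anti-$k_T$ algorithm that need no cut-off and no soft counterterm, and we show
that the $d^{ABC}$ term causes no divergence. All results are analytic. We
present no new numerical predictions.

\section{Signed b-tags for fiducial observables}

The process is $pp\to t\bar t+X$ with two leptonic decays, in the
Narrow-Width-Approximation (NWA) with spin-correlations and $n_l=5$ massless
flavours. Production and the two decays are then three separate stages of QCD
radiation. We adopt the kinematic cuts of ref.~\cite{Poncelet}, although their
values do not matter for the derivations:
\begin{itemize}
\item Each charged lepton has $p_T\geq20$ GeV and $|y|\leq2.4$, and the pair
has a mass of at least 20 GeV.
\item A jet is accepted if it has $p_T\geq30$ GeV and $|y|\leq2.4$ after
standard anti-$k_T$ clustering with $R=0.4$.
\end{itemize}
Let $f_j^a$ be the number of quarks minus anti-quarks of flavour $a$ in the
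accepted jet $j$. We write $b_j$, $c_j$, $s_j$ for $a=b,c,s$. Each event enters
the cross-section with a weight
\begin{equation}
W(f)=F+\sum_{j,a}F_j^a f_j^a+\sum_{j,k,a,a'}F_{jk}^{aa'}f_j^af_k^{a'} .
\label{eq:W}
\end{equation}
The coefficients are flavour-blind, IR-safe functions of the lepton and jet
momenta. We consider two conditions, required for all $j$, $k$ and $f$:
\begin{equation}
{\rm (A)}\quad \sum_a F_{jk}^{aa}=0 ,\qquad\qquad
{\rm (B)}\quad L_j\equiv\sum_a\frac{\partial W}{\partial f_j^a}=0 .
\end{equation}

\noindent{\bf Result 1.} {\it If (A) and (B) hold, the cross-section is IR-safe
at every order in $\alpha_s$.}

\medskip
\noindent{\bf Result 2.} {\it If (A) holds, the cross-section is IR-safe through
NNLO and has no IR pole at \NNNLO{} in dimensional regularisation.}

\medskip
Both results refer to cross-sections after the usual collinear renormalisation
of the parton distribution functions (PDFs). They use the standard
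factorisation framework, which is stated in Section~\ref{sec:sum}.

To apply them, let $O_{jk}$ impose the lepton cuts and select a histogram bin of
an observable built from the leptons and the jets $j$ and $k$. Examples are the
lepton $p_T$ and the larger of the two jet $p_T$, which are the distributions
shown in ref.~\cite{Poncelet}. We define three double tags:
\begin{align}
W_{bcs}&=\sum_{j<k}\big[(c_j-s_j)(c_k-s_k)-(b_j-s_j)(b_k-s_k)\big]\,O_{jk} ,\\
W_{bc}&=\sum_{j<k}\big[c_jc_k-b_jb_k\big]\,O_{jk} ,\\
W_{b}&=\big(b_{j_+}-b_{j_-}-1\big)\,O_{j_+j_-} .
\end{align}
Here $(j_+,j_-)$ is the ordered pair of distinct accepted jets that minimises
$|m(\bar\ell\nu j_+)-m_t|+|m(\ell\bar\nu j_-)-m_t|$, and $W_b=0$ if there is no
such pair.

All three weights satisfy (A). The first is also unchanged by a common shift of
all flavours in a jet, so it satisfies (B). Condition (A) holds for any weight
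linear in the $b_j$. Result~2 therefore also covers opposite-sign minus
same-sign distributions with a single tag.

Suppose that the only b-quarks in an event are the two from the weak decays, and
that at most one jet carries charm. Then $W_{bc}=O_{jk}$ if the $b$ and the
$\bar b$ lie in different accepted jets $j$ and $k$, and $W_{bc}=0$ otherwise.
This is the selection of ref.~\cite{Poncelet}. Hence $W_{bc}$ reproduces that
calculation exactly at LO, and at NLO in all channels except $bg$ and $\bar bg$.
For $W_{bcs}$ the $sg$ and $\bar sg$ channels differ as well. The weight $W_b$
reproduces it at LO.

Weights outside the interval $[0,1]$ cannot be avoided. Take any function of the
jet momenta and net flavours with $0\leq W\leq1$. Let it equal one for accepted
Born events and be smaller when the bottom number of a Born jet is cancelled. A
soft pair can then only lower $W$, and it does so on an open set of directions.
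The tree-level soft factor is positive, so the NNLO cross-section diverges.

\section{IR-safety from flavour sums}
\label{sec:sum}

We use two standard statements \cite{Sterman,CSS}, applied to each stage of the
NWA.
\begin{itemize}
\item The non-integrable regions of a cut diagram consist of hard
subdiagrams, top-quark lines, collinear subdiagrams and a soft subdiagram. The
soft subdiagram is attached to the rest by gluons only. Attachments through soft
quark lines are power-suppressed.
\item Suppose that in each such region the weight depends only on the hard
momenta and on the total flavours of the outgoing collinear subdiagrams. Then
the singularities cancel or are absorbed into the PDFs.
\end{itemize}
For hadron collisions the second statement is the premise of every fixed-order
jet calculation. We assume it and verify its hypothesis, which is what IR-safety
means.

Fix a cut diagram and all its momenta. Consider a closed massless quark loop
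that has only gluon vertices. It may cross the cut any number of times, so
identical-quark interferences are included. Let $\Delta_j$ be the net number of
quarks that this loop puts into jet $j$, and let $f$ be the flavours due to all
other lines. Neither the integrand nor the clustering depends on the flavour $a$
of the loop. The sum over $a$ therefore acts only on the weight. With $e_a$ the
unit vector of flavour $a$, eq.~(\ref{eq:W}) gives the exact identity
\begin{equation}
\sum_a W(f+\Delta\,e_a)=n_l\,W(f)+\sum_j L_j\,\Delta_j
+\sum_{j,k}\Delta_j\Delta_k\sum_aF_{jk}^{aa} .
\label{eq:sum}
\end{equation}
Under (A) and (B) only the first term remains. Since this holds for every $f$,
the step can be repeated. The flavour of any set of such loops can thus be
removed from the argument of $W$ without changing the flavour-summed integrand.

In a singular region, every quark line of the soft subdiagram is a loop of this
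kind, because only gluons leave that subdiagram. We remove these loops from $W$.
The partons of an outgoing collinear subdiagram are clustered into one jet, to
which they contribute only their total flavour. Partons collinear to a beam
belong to no accepted jet. The coefficients in eq.~(\ref{eq:W}) are IR-safe by
assumption. The weight therefore has the required form in every region, which
proves Result~1.

Now assume only (A). Through \NNNLO{} a final state contains at most one soft
pair, and the only term left to examine is $\sum_jL_j\Delta_j$. The anti-$k_T$
algorithm assigns a soft parton to a hard jet according to its own direction
alone \cite{antikt}. Hence
\begin{equation}
\Delta_j=\Theta_j(\vec n_q)-\Theta_j(\vec n_{\bar q}) ,
\end{equation}
where $\Theta_j$ is the indicator function of the catchment area of jet $j$.

This is odd under the exchange of quark and anti-quark. The tree-level soft
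factor \cite{CG} is even, in any dimension and for any hard configuration, so
its contribution cancels point by point. This settles NNLO. It also settles all
\NNNLO{} terms in which the extra power of $\alpha_s$ lies outside the soft
factor of the pair.

What remains is the Born cross-section multiplied by
\begin{equation}
\sum_{\rm stages}\sum_jL_j\int d\Omega\;\Theta_j(\vec n)\int_0 dE\;
{\cal A}(E,\vec n) ,\qquad
{\cal A}=\frac{dN_q}{dE\,d\Omega}-\frac{dN_{\bar q}}{dE\,d\Omega} .
\label{eq:rest}
\end{equation}
Here $N_q$ and $N_{\bar q}$ are the ${\cal O}(\alpha_s^3)$ soft multiplicities
of one flavour, inclusive over all other radiation. In $d=4-2\epsilon$
dimensions ${\cal A}\propto E^{-1-6\epsilon}$. The energy integral gives one
pole, whose residue is proportional to ${\cal A}$ in four dimensions.

We need ${\cal A}$ only away from the directions of massless emitters. In
production these are the beams, which lie outside the accepted jets. In a decay
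the only massless emitter is the b-quark. For the jet that contains it we
replace $\Theta_j$ by $\Theta_j-1$, which leaves $\Delta_j$ unchanged. Result~2
is then a consequence of the next section.

\section{The soft-quark charge asymmetry at \NNNLO}

\noindent{\bf Result 3.} {\it Consider a hard process with any massless or
massive outgoing partons. Let the incoming coloured particles be massless, or
let there be a single massive one. Then ${\cal A}(E,\vec n)=0$ at
${\cal O}(\alpha_s^3)$ in four dimensions, for every $E>0$ and every direction
$\vec n$ that is not along a massless hard parton.}

\medskip
The derivation reduces the problem to a Dirac field in a scale-invariant
background. It borrows three known ideas. Inclusive spectra are determined by
retarded classical fields \cite{retarded}. Wilson lines are static charges on
hyperbolic space \cite{Chien}. The massless vacuum inside a light cone is
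thermal with respect to dilatations \cite{HL}.

\paragraph{Colour.}
Consider the loop of the observed quark, with $n$ gluon vertices. Reversing it
exchanges quark and anti-quark and multiplies the Dirac trace by $(-1)^n$. Its
colour factor in ${\cal A}$ is therefore
\begin{equation}
{\rm tr}(t^{A_1}\cdots t^{A_n})-(-1)^n\,{\rm tr}(t^{A_n}\cdots t^{A_1}) .
\end{equation}
This vanishes for $n\leq2$. At ${\cal O}(\alpha_s^3)$, a loop with $n\geq4$ has
at most two gluons that do not return to it, and the factor vanishes again. For
$n=3$ it equals $d^{ABC}/2$. Since $d^{AAC}=0$ and $d^{ABC}f^{ABD}=0$, each of
the three gluons must end on a hard line. The second identity also shows that
the order of the generators on the hard lines is irrelevant.

The kinematic factors are thus those of an abelian theory. Give the hard lines
charges $Z_i$, counted as outgoing. Up to normalisation, ${\cal A}$ follows from
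the cubic term of the abelian asymmetry by the replacement
\begin{equation}
Z_iZ_jZ_k\;\to\;d^{ABC}\langle M|T_i^AT_j^BT_k^C|M\rangle ,
\end{equation}
where $|M\rangle$ is the Born amplitude. This tensor is symmetric, and its sum
over any index is zero by colour conservation. A cubic form determines its
symmetric trilinear form. It is therefore enough to show that the abelian cubic
term vanishes whenever $\sum_iZ_i=0$.

\paragraph{Subdivergences.}
At fixed $(E,\vec n)$ the overall soft limit is not reached. A gluon that is
much softer than the pair, or collinear to an unobserved line, cancels between
real and virtual diagrams. A gluon that is collinear to the observed quark, or
much harder than the pair, multiplies the ${\cal O}(\alpha_s^2)$ asymmetry,
which is zero for all $d$. A collinear pair, with or without the gluon, comes
from a parent gluon and is symmetric by charge conjugation. Strongly ordered
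quark energies are power-suppressed. Hence ${\cal A}$ has no subdivergence and
can be evaluated in four dimensions.

\paragraph{Incoming massless lines.}
Take all hard momenta $p_i$ future-directed. Line $i$ emits momentum $k$ with
the factor $Z_ip_i^\mu/(p_i\cdot k+i\sigma_i0)$, where $\sigma_i=+1$ if it is
outgoing and $\sigma_i=-1$ if it is incoming. We show that the cubic term is
unchanged if the incoming massless lines are made outgoing.

In the cuts through a real photon no eikonal denominator vanishes, so
$\sigma_i$ is irrelevant. The other cuts give the real part of the interference
of the tree amplitude with
\begin{align}
M_{ij}=\int\frac{d^dk}{i(2\pi)^d}\;
&\frac{\bar u(q_1)\,\sla p_i\,(\sla q_1-\sla k)\,\sla p_j\,v(q_2)}
{(k^2+i0)\,((q-k)^2+i0)\,((q_1-k)^2+i0)}\nonumber\\
\times\;&\frac{1}{(p_i\cdot k+i\sigma_i0)\,(p_j\cdot(q-k)+i\sigma_j0)} ,
\end{align}
where $q=q_1+q_2$ is the pair momentum. The relative prefactor and the
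spin-summed Dirac trace are real. For each incoming line we insert
$1/(x-i0)=1/(x+i0)+2\pi i\,\delta(x)$.

In a term with $\delta(p_i\cdot k)$ alone, write $k=\lambda p_i+k_\perp$. Since
$p_i^2=0$, the numerator and $k^2$ do not depend on $\lambda$. Each denominator
that does depend on it has the form $X-\lambda Y+i0$ with $Y>0$, and there are
at least two of them. All poles lie in the upper half-plane, so the $\lambda$
integral is zero. A term with $\delta(p_j\cdot(q-k))$ alone vanishes in the same
way after $k\to q-k$.

A term with both delta functions requires $i\neq j$. On its support $k^2$ and
$(q-k)^2$ are non-positive, and
\begin{equation}
(q_1-k)^2=-\frac{2(p_i\cdot q_1)(p_j\cdot q_2)}{p_i\cdot p_j}
-(\vec q_{1\perp}-\vec k_\perp)^2<0 .
\end{equation}
The dimensionally regularised transverse integral is real, while its prefactor
$(2\pi i)^2/i$ is imaginary. This term drops out of the interference.

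Two cases are left: all lines are outgoing, or there is one incoming massive
line. In the second case we work in its rest frame, which is allowed because
Result~3 is Lorentz invariant.

\paragraph{The background field.}
The abelian hard lines form a classical current. Shift the photon field by the
retarded solution $A_\mu$ for this current. The terms with one fermion loop and
no internal photon then describe a quantised field obeying
$\gamma^\mu(i\partial_\mu-A_\mu)\psi=0$, starting in its ground state.

We absorb the couplings into $Z_i$ and write $Z=\sum_{\rm out}Z_i$, so that
$Z=0$ in the first case. Outside the future light cone of the hard vertex, the
Li\'enard--Wiechert potential is $A_0=Z/r$, $\vec A=0$. Inside it is
\begin{equation}
A_\mu dx^\mu=\sum_{\rm out}\frac{Z_i\;p_i\cdot dx}
{\sqrt{(p_i\cdot x)^2-m_i^2x^2}}=d\Lambda+V\,d\tau .
\label{eq:A}
\end{equation}
Here $e^{2\tau}=x^2$. With $p_i\cdot x=m_ie^\tau\cosh\chi_i$ for massive lines,
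\begin{align}
\Lambda&=\sum_{\rm out}Z_i\ln\Big(p_i\cdot x+\sqrt{(p_i\cdot x)^2-m_i^2x^2}\Big) ,\\
V&=\sum_{{\rm out},\;m_i>0}Z_i\,(\coth\chi_i-1) .
\end{align}
The field $\psi'=e^{i\Lambda}\psi$ sees only $V$. On the cone $x=r(1,\vec n)$
one has $\Lambda=Z\ln r+\theta(\vec n)$ with real $\theta$.

\paragraph{The state on the light cone.}
The flux into the cone is carried by the component
$\phi(r,\vec n)=r\,(1-\vec\alpha\cdot\vec n)\,\psi/\sqrt2$ at $t=r$, where
$\vec\alpha=\gamma^0\vec\gamma$. It obeys canonical anticommutation relations
with the measure $dr\,d\Omega$. The potential has a step but no delta function
on the cone, so $\phi$ is continuous and can be computed from outside.

There, the outgoing and ingoing radial components of $r\psi$ at energy $E$ obey
\begin{equation}
\frac{dw_\pm}{dr}=\pm i\Big(E-\frac Zr\Big)w_\pm-\frac\kappa r\,w_\mp ,
\qquad\kappa=\pm1,\pm2,\dots
\end{equation}
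On the cone the mode function is $h=e^{-iEr}w_-$. Eliminating $w_+$ gives
\begin{equation}
\big[(r\partial_r)^2-\gamma^2+2iEr\,(r\partial_r+1+iZ)\big]h=0 ,\qquad
\gamma=\sqrt{\kappa^2-Z^2} ,
\end{equation}
with the regular solution
\begin{equation}
h=|Er|^\gamma\,{}_1F_1(\gamma+1+iZ;\,2\gamma+1;\,-2iEr) .
\end{equation}
Normalising the modes to $\delta(E-E')$ adds a constant that depends on $E$ only
through its sign.

We project $r^{iZ}\phi$ on dilatation modes, labelled by a real number $\nu$.
With $\zeta=\gamma+\frac12+i(\nu+Z)$, the Mellin transform of ${}_1F_1$ gives
\begin{equation}
\int_0^\infty dr\,r^{-\frac12+i\nu+iZ}\,h=
\frac{\Gamma(2\gamma+1)}{\Gamma(\gamma+1+iZ)}\,
\frac{|E|^\gamma}{(2iE)^{\zeta}}\,
\frac{\Gamma(\zeta)}{\Gamma(\zeta^*)}\,\Gamma\big(\tfrac12-i\nu\big) .
\label{eq:mellin}
\end{equation}
The energy dependence is $|E|^{-1/2-i(\nu+Z)}$. The sum over the states of
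either sign of $E$ is therefore diagonal in $\nu$. The ratio
$\Gamma(\zeta)/\Gamma(\zeta^*)$ is a phase, so the squared modulus of
eq.~(\ref{eq:mellin}) depends on $\nu$ as $e^{\pm\pi\nu}/\cosh\pi\nu$, where the
sign is that of $E$.

The negative-energy states are filled and the others are empty. In each partial
wave this gives $\langle\phi^\dagger\phi\rangle=C_-\,n_F(\nu)$ and
$\langle\phi\phi^\dagger\rangle=C_+(1-n_F(\nu))$, with constants $C_\pm$ and
\begin{equation}
n_F(\nu)=\frac1{1+e^{2\pi\nu}} .
\end{equation}
The anticommutation relation requires the two to add up to one for all $\nu$,
so $C_+=C_-=1$. The occupation matrix on the cone is thus $n_F(\nu)$ times the
identity on the spinors of the sphere, for any $Z$. The remaining phase
$e^{i\theta(\vec n)}$ does not change it. Hence $\psi'$ enters the cone with the
same occupation as in the free vacuum.

\paragraph{The outgoing state.}
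Let $u=t-r$ be the retarded time at $r\to\infty$. Inside the cone the metric is
$e^{2\tau}(d\tau^2-ds^2_{H_3})$, where $H_3$ is hyperbolic space. The massless
Dirac equation is conformally invariant. The field $e^{3\tau/2}\psi'$ therefore
obeys a Dirac equation on $H_3$ with the potential $V$. This potential does not
depend on $\tau$ and decays exponentially at large distance.

This is a stationary scattering problem with conserved frequency $\nu$. Its
incoming data are those on the cone, and its outgoing data are the field at
$u>0$. Current conservation gives $S^\dagger(\nu)S(\nu)=1$ for the scattering
matrix. The free $S$ is unitary, so $SS^\dagger=1$ also holds order by order in
the charges. As in Kirchhoff's law, the outgoing occupation is
\begin{equation}
S(\nu)\,n_F(\nu)\,S^\dagger(\nu)=n_F(\nu) .
\end{equation}
Returning to $\psi$ multiplies the outgoing field by $r^{-iZ}e^{-i\theta(\vec n)}$,
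which does not depend on $u$ and leaves this occupation unchanged. The outgoing
two-point function thus equals that of the vacuum when both points have $u>0$.

Points with $u<0$ are not in the causal future of the hard vertex. They see
either no field or a static Coulomb field. A static field scatters unitarily at
fixed energy and leaves the Dirac sea filled, with the same overall phase
$r^{-iZ}$. The two-point function therefore also equals that of the vacuum when
both points have $u<0$.

Let $\delta n$ be the outgoing occupation matrix minus that of the vacuum. The
background and the initial state are scale invariant, so $\delta n$ is diagonal
in $\nu$. At fixed $\nu$ the functions of $u$ form a two-dimensional space,
which has two natural orthonormal bases. The modes of the first are supported on
$u>0$ and on $u<0$. Those of the second contain only positive or only negative
energies. In these two bases
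\begin{equation}
\delta n(\nu)=\begin{pmatrix}0&\ast\\ \ast&0\end{pmatrix}
\qquad{\rm and}\qquad
\delta n(\nu)=\begin{pmatrix}n_q(\nu)&\ast\\ \ast&-n_{\bar q}(\nu)\end{pmatrix} .
\end{equation}
The entries are kernels on the sphere, and $n_{\bar q}$ counts holes in the sea.
The zeros are the two statements just derived. The change of basis acts neither
on angles nor on spin. Taking the trace over the two-dimensional space gives
$n_q(\nu)=n_{\bar q}(\nu)$.

A dilatation mode has the density $1/(2\pi E)$ in energy, so
\begin{equation}
E\,{\cal A}(E,\vec n)=\int\frac{d\nu}{2\pi}\;
{\rm tr}_{\rm spin}\big[n_q(\nu)-n_{\bar q}(\nu)\big](\vec n,\vec n)=0 .
\end{equation}
The cubic term of this equation proves Result~3, and with it Result~2.

Result~3 removes the pole in eq.~(\ref{eq:rest}). It does not exclude a finite
${\cal O}(\alpha_s^3)$ term from the ${\cal O}(\epsilon)$ part of ${\cal A}$.
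If (B) fails, the \NNNLO{} results with a quark mass and in dimensional
regularisation may therefore differ by a finite matching term. We have not
computed it.

\section{Quark-mass effects at NNLO}

The physical masses break the flavour symmetry used in eq.~(\ref{eq:sum}). At
NNLO their effect can be given explicitly.

\medskip
\noindent{\bf Result 4.} {\it At NNLO and leading power in $m_b$ and $m_c$, the
massive and massless cross-sections agree for $W_b$. For $W_{bc}$ they differ by}
\begin{equation}
\sigma_{\rm massive}-\sigma_{\rm massless}
=-\ln\frac{m_b}{m_c}\int d\sigma_{\rm LO}\,O_{12}\,P ,\qquad
0\leq P\leq\frac{11}2\Big(\frac{\alpha_s}\pi\Big)^2\frac{R^4}{D^2} .
\label{eq:mass}
\end{equation}
{\it The integral runs over Born events with two accepted jets, $P$ is given in
eq.~(\ref{eq:P}), and $D$ is the smallest value of
$\cosh\Delta y-\cos\Delta\varphi$ between the two catchment areas.}

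\medskip
We use the factorisation of ref.~\cite{Generet}. After the usual matching of
$\alpha_s$ and the PDFs, the leading-power mass effect at NNLO is the Born
cross-section times a soft integral. Its integrand is the massive minus the
massless double-soft factor, multiplied by the change that the pair causes in
the weight.

The massive soft factor is also symmetric in the quark and the anti-quark, so
all terms linear in $\Delta_j$ cancel. This proves the statement for $W_b$. For
$W_{bc}$ the quadratic term is non-zero only if one member of the pair lies in
each jet. It is then $+O_{12}$ for bottom and $-O_{12}$ for charm, so the
massless terms cancel between the two flavours.

By dimensional analysis, the probability for such a pair with total energy $E$
is $\rho(m/E)\,dE/E$, with $\rho(\infty)=0$. We define $P=\rho(0)$. Frullani's
integral
\begin{equation}
\int_0^\infty\frac{dE}E\,\big[\rho(m_b/E)-\rho(m_c/E)\big]=-P\ln\frac{m_b}{m_c}
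\end{equation}
then gives the first part of eq.~(\ref{eq:mass}).

The massless soft factor is \cite{CG}
\begin{equation}
\frac{(4\pi\alpha_s)^2}{2}\sum_{i,j}\langle T_i\cdot T_j\rangle\,
\frac{(p_i\cdot q_1)(p_j\cdot q_2)+(p_j\cdot q_1)(p_i\cdot q_2)
-(p_i\cdot p_j)(q_1\cdot q_2)}{(q_1\cdot q_2)^2\,(p_i\cdot q)(p_j\cdot q)} .
\end{equation}
It is the square of an eikonal current and holds for massive emitters too.
Write $q_l=q_{Tl}\,n_l$ with
$n_l=(\cosh y_l,\cos\varphi_l,\sin\varphi_l,\sinh y_l)$. The numerator equals
$(q_1\cdot q_2)\,\vec p_{i\perp}\cdot\vec p_{j\perp}$, where $\perp$ now denotes
the plane orthogonal to $n_1$ and $n_2$. We integrate over $z=q_{T2}/q_{T1}$ and
count both assignments of the quarks to the jets. This gives
\begin{align}
P&=\Big(\frac{\alpha_s}\pi\Big)^2
\int_{{\rm jet}\,1}\frac{dy_1d\varphi_1}{4\pi}
\int_{{\rm jet}\,2}\frac{dy_2d\varphi_2}{4\pi}
\sum_{\rm stages}\sum_{i,j}\frac{\langle T_i\cdot T_j\rangle\,K_{ij}}{(n_1\cdot n_2)^2} ,
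\label{eq:P}\\
K_{ij}&=\int_0^\infty dz\,\vec X_i\cdot\vec X_j
=2\,\vec\beta_i\cdot\vec\beta_j\,\frac{\eta_i-\eta_j}{\sinh(\eta_i-\eta_j)} ,
\qquad
\vec X_i=\frac{\sqrt{n_1\cdot n_2}\;\vec p_{i\perp}}{p_i\cdot(n_1+zn_2)} .
\end{align}
Here $\vec\beta_i=\vec p_{i\perp}/(m_i^2+\vec p_{i\perp}^{\;2})^{1/2}$ and
$\eta_i=\frac12\ln(p_i\cdot n_1/p_i\cdot n_2)$. For massless emitters this is
the kernel of ref.~\cite{Larkoski}.

In each stage, $\sum_{i,j}\langle T_i\cdot T_j\rangle K_{ij}$ is the squared
norm of $\sum_i\vec X_i\,T_i|M\rangle$, with $|M\rangle$ normalised to one.
Since $K_{ii}\leq2$, the triangle inequality puts it between zero and
$2(\sum_i\sqrt{C_i})^2$, where the $C_i$ are the Casimir invariants. This upper
limit is $200/3$ for $gg\to t\bar t$, smaller for $q\bar q\to t\bar t$, and
$32/3$ for each decay. The total is at most 88. Each catchment area is at most
$\pi R^2$, which proves the bound in eq.~(\ref{eq:mass}).

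For $R=0.4$, $\alpha_s=0.12$ and $m_b/m_c=3.2$, the relative effect is below
$2.4\times10^{-4}/D^2$ at each Born phase-space point. The bound is not useful
when the jets touch. The integral $P$ is still finite there, because colour
conservation leaves only the collinear singularity $1/(n_1\cdot n_2)$, which is
integrable across the common boundary.

\section{Conclusion and outlook}

The technical cut-off in fiducial $t\bar t$ predictions can be removed without
changing the anti-$k_T$ jets or the count of their flavour. The weight
$W_{bcs}$ is IR-safe to all orders. The heavy-flavour weights $W_{bc}$ and $W_b$
are free of IR poles through \NNNLO{}, one order beyond the existing
calculations for unmodified jets. The reason is that soft quarks and
anti-quarks have equal inclusive spectra at ${\cal O}(\alpha_s^3)$, a property
that is not specific to top-quarks.

These weights require the sign of the jet flavour, so they define different
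observables from the usual experimental b-tag. The all-order result concerns
massless perturbation theory. Net strangeness is sensitive to hadronisation,
and we do not claim that this effect is power-suppressed. For comparisons with
data, $W_{bc}$ and $W_b$ are the natural choices, and Result~4 gives their
leading-power NNLO mass dependence. The mass matching at \NNNLO{} and the
behaviour of the soft asymmetry at ${\cal O}(\alpha_s^4)$ remain open.

\begin{thebibliography}{99}
\bibitem{Poncelet} R.~Poncelet, arXiv:2212.06019.
\bibitem{CMPtop} M.~Czakon, A.~Mitov and R.~Poncelet, arXiv:2008.11133.
\bibitem{antikt} M.~Cacciari, G.~P.~Salam and G.~Soyez, arXiv:0802.1189.
\bibitem{BSZ} A.~Banfi, G.~P.~Salam and G.~Zanderighi, hep-ph/0601139.
\bibitem{CMP} M.~Czakon, A.~Mitov and R.~Poncelet, arXiv:2205.11879.
\bibitem{SDF} S.~Caletti, A.~J.~Larkoski, S.~Marzani and D.~Reichelt,
arXiv:2205.01109.
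\bibitem{GHS} R.~Gauld, A.~Huss and G.~Stagnitto, arXiv:2208.11138.
\bibitem{IFN} F.~Caola, R.~Grabarczyk, M.~L.~Hutt, G.~P.~Salam, L.~Scyboz and
J.~Thaler, arXiv:2306.07314.
\bibitem{Comparison} A.~Behring et al., arXiv:2506.13449.
\bibitem{Larkoski} A.~J.~Larkoski, arXiv:2510.06031.
\bibitem{Generet} T.~Generet, arXiv:2511.23423.
\bibitem{CS} S.~Catani and M.~H.~Seymour, hep-ph/9905424.
\bibitem{RS} M.~Riembau and M.~Son, arXiv:2407.12082.
\bibitem{CP} H.~Cao and F.~Petriello, arXiv:2606.27454.
\bibitem{LM} K.~Lee and I.~Moult, arXiv:2609.13366.
\bibitem{QQC} {\it Taming Charge-Charge Correlation in the Bulk with Celestial
Harmonic Analysis}, arXiv:2612.27339.
\bibitem{CC} S.~Catani and L.~Cieri, arXiv:2108.13309.
\bibitem{gqq} V.~Del Duca, C.~Duhr, R.~Haindl and Z.~Liu, arXiv:2206.01584;
S.~Catani, L.~Cieri, D.~Colferai and F.~Coradeschi, arXiv:2210.09397.
\bibitem{Sterman} G.~Sterman, Phys.\ Rev.\ D {\bf 17} (1978) 2773 and 2789;
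S.~B.~Libby and G.~Sterman, Phys.\ Rev.\ D {\bf 18} (1978) 3252.
\bibitem{CSS} J.~C.~Collins, D.~E.~Soper and G.~Sterman, hep-ph/0409313.
\bibitem{CG} S.~Catani and M.~Grazzini, hep-ph/9908523.
\bibitem{retarded} A.~J.~Baltz, F.~Gelis, L.~McLerran and A.~Peshier,
nucl-th/0101024; F.~Gelis and R.~Venugopalan, hep-ph/0601209.
\bibitem{Chien} Y.-T.~Chien, M.~D.~Schwartz, D.~Simmons-Duffin and
I.~W.~Stewart, arXiv:1109.6010.
\bibitem{HL} P.~D.~Hislop and R.~Longo, Commun.\ Math.\ Phys.\ {\bf 84} (1982)
71, building on work of D.~Buchholz for the light cone.
\end{thebibliography}

\end{document}
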